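\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{definition}\newtheorem{question}{Question}
\theoremstyle{remark}\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Kobayashi hyperbolicity of conjugate varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Kobayashi hyperbolicity of algebraic varieties is not preserved by the automorphisms of $\C$. First we construct a smooth projective threefold over a number field, with two points whose Kobayashi pseudodistance is zero for one complex embedding and positive for another. Then we deduce the existence of a normal quasi-affine variety which is hyperbolically embedded in a projective variety, and has a non-hyperbolic conjugate. As an application, we obtain an algebraic family over a curve whose hyperbolic fibres are parametrized, up to a countable set, by a real curve. Finally, we show that completeness of the Kobayashi distance is not preserved by conjugation, even for smooth affine threefolds.
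\end{abstract}

\maketitle

\section{Introduction}

In \cite{Ser64}, Serre showed that conjugating a complex variety by an automorphism of $\C$ can change its topology. Kobayashi hyperbolicity is expected to behave better. Indeed, Lang's conjectures \cite{Lan86} predict that a projective variety is hyperbolic exactly when all its subvarieties are of general type, and this condition is algebraic. For arbitrary varieties, the invariance of Brody hyperbolicity under conjugation is conjectured in \cite{Jav20}. Positive results for varieties carrying suitable local systems can be found in \cite{CDY22}. Javanpeykar and Levin \cite{JL20} point out that the following problem is open.

\begin{problem}\label{problem}
Let $U$ be a complex variety which is Kobayashi hyperbolic (resp.\ hyperbolically embeddable). Do the conjugates of $U$ have the same property?
\end{problem}

We answer both questions negatively. In the whole text, $k$ is an algebraically closed field of characteristic zero, and $\alpha\in k^*$ is not a root of unity. If $V$ is a variety over $k$ and $\iota:k\to\C$ is an embedding, we denote by $V_\iota$ the associated complex space.

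\begin{theorem}\label{thmhyp}
There exists a normal quasi-affine variety $U$ over $k$ such that, for every embedding $\iota:k\to\C$,
\[
U_\iota \text{ is Kobayashi hyperbolic}\iff |\iota(\alpha)|=1.
\]
When $|\iota(\alpha)|=1$, the variety $U_\iota$ is hyperbolically embedded in a projective compactification.
\end{theorem}

A suitable algebraic value of $\alpha$ gives the answer to Problem \ref{problem}.

\begin{corollary}\label{corconj}
There exists a variety over a number field which is hyperbolically embeddable for one complex embedding, and is not Kobayashi hyperbolic for another.
\end{corollary}

Demailly asked whether hyperbolicity of projective varieties is open for the countable Zariski topology \cite[Remark 2.5]{Dem97}. Taking $\alpha$ transcendental, we find that the analogous statement for open varieties is false.

\begin{corollary}\label{corfam}
There exist a smooth irreducible complex curve $T$, a non-constant regular function $\alpha$ on $T$, and an algebraic family $\mathcal U\to T$ with the following property. For $\tau$ outside a countable set, $\mathcal U_\tau$ is Kobayashi hyperbolic if and only if $|\alpha(\tau)|=1$. In particular, the hyperbolic locus is neither open nor closed for the countable Zariski topology.
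\end{corollary}

The variety $U$ is singular and is not proper, so these results do not contradict Lang's conjectures, and they leave the projective case of Problem \ref{problem} open. However, they come from a property of the Kobayashi pseudodistance on a smooth projective variety, which we study in the first part of the paper.

\begin{theorem}\label{thmdist}
There exist a smooth projective threefold $X$ over $k$, a connected closed surface $W\subset X$, and two points $P,Q\in W(k)$ such that the following holds for every $\iota:k\to\C$.
\begin{enumerate}[(a)]
\item If $|\iota(\alpha)|\neq1$, then $d_{X_\iota}$ vanishes identically on $W_\iota$. In particular, $d_{X_\iota}(P,Q)=0$.
\item If $|\iota(\alpha)|=1$, then $d_{X_\iota}(P,Q)>0$. The points at pseudodistance zero from $P$ form a compact set of real dimension $3$, and the image of $W_\iota$ in the quotient of $X_\iota$ by the relation $d_{X_\iota}=0$ is an arc.
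\end{enumerate}
\end{theorem}

The quotient in (b) was introduced by Kobayashi \cite{Kob76}. Horst \cite{Hor} showed that it need not be a complex space, even in the compact case (see the discussion in \cite[\S4]{BKLV16}). The main point of Theorem \ref{thmdist} is the dependence on $\iota$.

The surface $W$ contains infinite chains of rational curves, lying over a cycle of rational curves. Each turn around the cycle multiplies a transverse coordinate by $\alpha$. If $|\alpha|\ne1$, the chains lead arbitrarily close to $Q$. If $|\alpha|=1$, they preserve the modulus of this coordinate, and we show that holomorphic discs near $W$ provide no shortcut. The distinction between unitary and non-unitary holonomy along a nodal curve appears in Ueda's study of neighbourhoods of such curves \cite{Ued91}. To pass from $X$ to $U$, we approximate a punctured line by large discs. This is the mechanism of the classical Brody hyperbolic spaces which are not Kobayashi hyperbolic, going back to Eisenman and Taylor (see \cite[\S3.6]{Kob98}). Here, the discs exist only if $(P,Q)$ is at pseudodistance zero from the diagonal of $X\times X$.

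In the last section, we use the same cycle to obtain a smooth affine example for complete hyperbolicity.

\begin{theorem}\label{thmcomplete}
There exists a smooth affine threefold $U'$ over $k$ such that $U'_\iota$ is Kobayashi hyperbolic for every $\iota$, and is complete hyperbolic if and only if $|\iota(\alpha)|=1$.
\end{theorem}

\section{Notations and conventions}

We gather here the classical results that we need. When an embedding $\iota$ has been fixed, we drop it from the notation, and we regard $\alpha$ as a complex number.

\subsection{The Kobayashi pseudodistance}
We write $\Delta(R)$ for the disc of radius $R$, and $\Delta=\Delta(1)$. Our reference is \cite[Chapter 3]{Kob98}.
\begin{enumerate}
\item The Kobayashi pseudodistance $d_V$ of a connected complex space $V$ is continuous. If it is a distance, it defines the topology of $V$.
\item If $V$ is smooth, we denote by $|\cdot|_V$ the Kobayashi--Royden pseudometric. It is upper semicontinuous on $T_V$, and $d_V$ is its integrated form \cite{Roy71}.
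\item An open subset $V$ of a compact complex space $\overline V$ is hyperbolically embedded if $d_V$ is bounded below by a distance defining the topology of $\overline V$.
\end{enumerate}

\subsection{Meromorphic functions}
We denote by $g^\#=|g'|/(1+|g|^2)$ the spherical derivative. We will use Zalcman's lemma \cite{Zal98} in the following form. If the $g_n$ are meromorphic on a fixed disc and $g_n^\#(0)\to\infty$, then after extraction there exist $z_n\to0$ and $r_n\to0^+$ such that $g_n(z_n+r_n\zeta)$ converges locally uniformly to a non-constant meromorphic function on $\C$.

By Nevanlinna's second main theorem, such a function has at most four totally ramified values \cite[Chapter 2]{Hay64}. In other words, at most four values have no simple preimage.

\subsection{Chains of rational curves}\label{sectHJ}
A \emph{chain} in a smooth complex surface is a finite sequence of smooth rational curves, such that consecutive curves meet transversally at one point, and the others are disjoint. If all self-intersections are at most $-2$, the chain can be contracted to a cyclic quotient singularity, determined by these numbers \cite[III.2.1 and III.5]{BHPV}. In particular, a smooth rational curve of self-intersection $-4$ has a neighbourhood isomorphic to a neighbourhood of the zero section of $\OO_{\PP^1}(-4)$.

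\subsection{A compactification lemma}
Our constructions take place near one fibre of a projective morphism. The next lemma puts this fibre in a projective variety where discs cannot leave it quickly.

\begin{lemma}\label{lemglobal}
Let $B\subset\PP^N$ be Zariski open, and let $V\to B$ be a projective morphism with $V$ smooth. Assume that the fibre $W$ over a point $o$ is non-empty and connected. Then there exist a product $Y$ of genus $2$ curves, an open subset $Y^\circ\subset Y$ whose complement is an ample divisor, and a morphism $\psi:X\to Y$ from a smooth projective variety, such that:
\begin{enumerate}
\item there is an \'etale morphism $Y^\circ\to B$ for which $o$ has exactly one preimage $o'$;
\item $\psi^{-1}(Y^\circ)$ is a connected component of $V\times_BY^\circ$, and $\psi^{-1}(o')=W$.
\end{enumerate}
In particular, $W_\iota$ has isomorphic neighbourhoods in $V_\iota$ and in $X_\iota$.
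\end{lemma}

\begin{proof}
Let $H$ be a curve of genus $2$, and consider the finite morphism
\[
Y=H^N\longrightarrow(\PP^1)^N\longrightarrow\operatorname{Sym}^N\PP^1=\PP^N.
\]
After composing with an automorphism of $\PP^N$, it is \'etale at a point $o'$ above $o$. We remove from $Y$ an ample divisor which avoids $o'$, and which contains the ramification locus, the preimage of $\PP^N\setminus B$, and the other preimages of $o$. This gives $Y^\circ$.

Let $X^\circ$ be the connected component of $V\times_BY^\circ$ containing $W$. Let $X$ be a smooth projective compactification of $X^\circ$ to which the map to $Y$ extends. Since $X^\circ$ is proper over $Y^\circ$ and dense in $X$, it is the whole preimage of $Y^\circ$.
\end{proof}

\section{A threefold over a cycle of rational curves}

\subsection{The surface}\label{sectsurface}
Let $S_0$ be the del Pezzo surface of degree $6$ over $k$. Its six lines form an anticanonical cycle $C=\sum_{j\in\Z/6}C_j$, numbered cyclically. The group of line bundles of multidegree zero on $C$ is $k^*$. If $p,q\in C_0$ are smooth points of $C$, the class of $\OO_C(p-q)$ is the ratio of their toric coordinates. We choose $p,q$ so that this class is $\alpha$.

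We complete $\{p,q\}$ to a set of $18$ distinct smooth points of $C$, three on each component, whose sum belongs to $|\OO_C(-3K_{S_0})|$. This only prescribes the product of their toric coordinates. Since $H^1(S_0,-2K_{S_0})=0$, these points are cut out on $C$ by a section $h$ of $-3K_{S_0}$.

Let $S$ be the blow-up of $S_0$ at the $18$ points, and keep the notation $C=\sum C_j$ for the strict transform. We have
\[
C_j^2=-4,\qquad C\cdot C_j=-2.
\]
Let $e$ be an equation of the hexagon in $S_0$, and let $g_1,\dots,g_N$ be a basis of $H^0(S_0,-2K_{S_0})$. The strict transform of $\{h=0\}$ is disjoint from $C$, and $-2K_{S_0}$ is very ample. Hence the functions $x_l=eg_l/h$ define a morphism
\[
\pi=[1:x_1:\dots:x_N]:S\longrightarrow\PP^N,
\]
whose scheme-theoretic fibre over $o=[1:0:\dots:0]$ is $C$.

\begin{lemma}\label{lemext}
Let $G$ be a line bundle on a neighbourhood of $C$, with non-negative degree on each $C_j$. Then every section of $G|_C$ extends to a neighbourhood of $C$. This holds in both the algebraic and the analytic settings.
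\end{lemma}

\begin{proof}
For $n\geq1$, the bundle $G(-nC)$ has positive degree on each $C_j$. As $\omega_C$ is trivial, Serre duality gives $H^1(C,G(-nC)|_C)=0$. The theorem on formal functions (see \cite{Gra60} in the analytic case) then shows that $R^1\pi_*G(-C)$ vanishes at $o$, which gives the result.
\end{proof}

Let $L=\OO_S(E_p-E_q)$, where $E_p,E_q$ are the exceptional curves over $p,q$. The bundle $L|_C$ is obtained from the trivial bundles on the $C_j$ by gluing with the factor $\alpha$ at one node, and with the factor $1$ at the others. The corresponding local frames, and their multiples by powers of $\alpha$, will be called \emph{flat frames}.

\subsection{The threefold}\label{sectthreefold}
We will take two double covers of the $\PP^1$-bundle $\mathbf P\to S$ compactifying the total space of $L$. They are indexed by $i\in\{1,4\}$, and correspond to the two opposite components $C_1$ and $C_4$.

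Let $\Gamma_i$ be the chain formed by the five components other than $C_i$. Let $M_i$ be the line bundle associated with an exceptional curve meeting $C_i$. It has degree $1$ on $C_i$, and degree $0$ on the other components. We fix a frame of $M_i$ and a flat frame of $L$ on $\Gamma_i$. We then define sections
\[
A_i\in H^0(C,M_i^2\otimes L^{-6}),\qquad A_i'\in H^0(C,M_i^2)
\]
as follows. Both are equal to $1$ on $\Gamma_i$. On $C_i$, let $\lambda,\mu$ be the sections of $M_i$ whose values at the two nodes are $(1,0)$ and $(0,1)$. In a suitable flat frame of $L|_{C_i}$, we put $A_i=\lambda^2+\alpha^{\pm6}\mu^2$ and $A_i'=\lambda^2+\mu^2$, where the sign is imposed by the gluing. By Lemma \ref{lemext}, these sections extend to $\pi^{-1}(B)$, for some Zariski neighbourhood $B$ of $o$.

Let $c_1=1$, and choose $c_4\in k^*\setminus\alpha^\Z$. Denote by $a$ the fibre coordinate of $L$, and by $\OO(1)$ the line bundle of the section at infinity of $\mathbf P$. Then $F_i=A_ia^6-c_iA_i'$ is a section of $(M_i\otimes\OO(3))^2$ over $B$, and
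\begin{equation}\label{eqF}
F_i=
\begin{cases}
a^6-c_i&\text{over }\Gamma_i,\\
\lambda^2(a^6-c_i)+\mu^2(\alpha^{\pm6}a^6-c_i)&\text{over }C_i.
\end{cases}
\end{equation}
Let $V$ be the cover of degree $4$ of $\mathbf P|_{\pi^{-1}(B)}$ given by
\[
y_1^2=F_1,\qquad y_4^2=F_4,
\]
and let $W\subset V$ be the preimage of $C$.

\begin{lemma}
The surface $W$ is connected, and $V$ is smooth along $W$.
\end{lemma}

\begin{proof}
We work on each $\mathbf P|_{C_j}=C_j\times\PP^1$. If $j\ne i$, the curve $\{F_i=0\}$ is a union of six horizontal lines. If $j=i$, it is smooth, because the two sextics in \eqref{eqF} have simple roots and no common root. Since $c_4\notin\alpha^\Z$, the curves $\{F_1=0\}$ and $\{F_4=0\}$ are disjoint for $j\ne1,4$, and transverse for $j=1,4$. Thus the two branch divisors are smooth and transverse along $\mathbf P|_C$, so $V$ is smooth along $W$.

Over a general point of $C_j$, and over each node, the two sextics have simple and disjoint sets of roots. The corresponding fibre of $W\to C$ is therefore connected. As $W$ is finite and flat over $\mathbf P|_C$, it is connected.
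\end{proof}

We shrink $B$ so that $V$ is smooth, and we apply Lemma \ref{lemglobal}. This gives the threefold $X$, with a morphism $\psi:X\to Y$ such that $\psi^{-1}(o')=W$.

In flat frames, $a$ is a function on $W$ with values in $\PP^1$, defined up to multiplication by $\alpha^\Z$. We say that a point of $W$ is \emph{admissible} if
\[
a\ne0,\infty\qquad\text{and}\qquad a^6\notin\alpha^\Z\cup c_4\alpha^\Z.
\]
Let $W_0$ be the fibre of $W$ over the node $C_2\cap C_3$, and fix a determination of $a$ on $W_0$. We choose an admissible point $P\in W_0(k)$, and a point $Q\in W_0(k)$ with $a(Q)=0$.

\subsection{The transverse coordinate}\label{sectflat}
From now on, we fix an embedding $\iota$. Let $\Omega$ be an analytic neighbourhood of $C$ in $S$ which retracts onto $C$. The flat structure of $L|_C$ extends to a flat line bundle $L'$ on $\Omega$. By Lemma \ref{lemext}, the trivialization of $L\otimes L'^{-1}$ on $C$ extends to a neighbourhood of $C$. After shrinking $\Omega$, the flat frames therefore extend to local holomorphic frames of $L|_\Omega$, whose transition functions are constants in $\alpha^\Z$.

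We identify the preimage of $\Omega$ in $V$ with a neighbourhood of $W$ in $X$, and we denote by $\varpi$ its projection to $\Omega$. On this neighbourhood, $a$ is a multivalued holomorphic map to $\PP^1$, whose determinations differ by powers of $\alpha$. If $|\alpha|=1$, then $|a|$ and $|da|/(1+|a|^2)$ are single-valued.

\section{The Kobayashi pseudodistance of the threefold}

\subsection{Discs along chains}
We first show that a whole chain can be crossed by a single large disc.

\begin{lemma}\label{leminterp}
Let $\Gamma$ be a chain in a smooth complex surface $\Sigma$. Let $R>0$, let $t_1,\dots,t_r\in\Delta(R)$ be distinct, and let $p_1,\dots,p_r\in\Gamma$. Then there exists a holomorphic map $f:\Delta(R)\to\Sigma$ with $f(t_j)=p_j$ for all $j$.
\end{lemma}

\begin{proof}
After blowing up general points of $\Gamma$, we may assume that all self-intersections are at most $-2$. By Section \ref{sectHJ}, the contraction of $\Gamma$ is locally a finite quotient of $(\C^2,0)$. We obtain a meromorphic map from a small ball $\mathbb B\subset\C^2$ to $\Sigma$. It becomes holomorphic on a modification $\mathbb B'\to\mathbb B$, obtained by finitely many point blow-ups over $0$, and the exceptional divisor maps onto $\Gamma$.

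Choose a point $p_j'$ of this divisor above $p_j$, and an arc through $p_j'$ not contained in the divisor. Let $w_j:(\C,0)\to(\C^2,0)$ be the projection of this arc. The lift of a non-constant arc through a point blow-up is determined, to any finite order, by a finite jet of the arc. Hence there exists $m$ such that any arc with the same $m$-jet as $w_j$ is non-constant, and has a lift centered at $p_j'$.

For $\delta>0$, let $\omega_\delta:\C\to\C^2$ be the polynomial map of degree less than $r(m+1)$ which has the same $m$-jet as $w_j(\delta(t-t_j))$ at each $t_j$. Its coefficients are $O(\delta)$. For $\delta$ small, it sends $\Delta(R)$ into $\mathbb B$. Its lift to $\mathbb B'$, followed by the map to $\Sigma$, is the required disc.
\end{proof}

\begin{lemma}\label{lemchain}
Let $x,x'\in W_0$ be admissible points with $a(x')=\alpha^na(x)$, where $n\neq0$. Then there exist a smooth complex surface $\Sigma$, a chain $\Gamma\subset\Sigma$, and a holomorphic map $\Sigma\to X$, such that $x$ and $x'$ belong to the image of $\Gamma$.
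\end{lemma}

\begin{proof}
Let $\widetilde\Omega\to\Omega$ be the infinite cyclic cover associated with the cycle. The preimage $\widetilde C$ of $C$ is an infinite string of rational curves. The flat section of $L$ with initial value $a(x)$ defines a holomorphic map $\widetilde\Omega\to\mathbf P$. Let $\Sigma$ be a small neighbourhood of the preimage of $\widetilde C$ in $\widetilde\Omega\times_{\mathbf P}V$.

Since $x$ is admissible, \eqref{eqF} gives the following description. On a lift of $C_j$ with $j\neq1,4$, neither $F_1$ nor $F_4$ vanishes, so its preimage consists of four disjoint copies of $\PP^1$. On a lift of $C_i$ with $i\in\{1,4\}$, the section $F_i$ has two simple zeros away from the nodes, and the other section has no zero. The preimage then consists of two disjoint smooth rational curves, each stable under $y_i\mapsto-y_i$. In particular, $\Sigma$ is smooth, and it is \'etale over the nodes of $\widetilde C$.

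Starting from $x$, we follow $\widetilde C$ for $|n|$ turns in the appropriate direction, choosing above each component a curve which meets the previous one. We obtain a chain from $x$ to one of the four points of $W_0$ where $a=\alpha^na(x)$. This chain contains a curve above a lift of $C_i$, for both values of $i$. Applying $y_i\mapsto-y_i$ to all the subsequent curves gives another chain. We can therefore reach each of the four points.
\end{proof}

\begin{proposition}\label{propdiscs}
Assume that $|\alpha|\ne1$. For every $R>3$, there exist holomorphic maps $\varphi,\varphi':\Delta(R)\to X$ such that
\[
(\varphi(t),\varphi'(t))=(P,Q)\ \text{ for }t=0,1,\qquad
\varphi(t)=\varphi'(t)\ \text{ for }t=2,3.
\]
\end{proposition}

\begin{proof}
Let $b$ be a polynomial equal to $0$ on $\{0,1\}$ and to $1$ on $\{2,3\}$. Identify a neighbourhood of $Q$ with a ball of $\C^3$ centered at $Q$. Since $|\alpha|\ne1$, there are points $P'\in W_0$ arbitrarily close to $Q$ with $a(P')=\alpha^na(P)$ and $n\neq0$. We choose one so close that $\varphi'(t)=b(t)P'$ stays in the ball for $|t|<R$. Lemmas \ref{leminterp} and \ref{lemchain} give a map $\varphi$ equal to $P$ on $\{0,1\}$ and to $P'$ on $\{2,3\}$.
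\end{proof}

\subsection{A lower bound in the unitary case}
The main estimate of the paper is the following.

\begin{proposition}\label{propbound}
Assume that $|\alpha|=1$. There exist a neighbourhood $\mathcal N$ of $W$ in $X$ and a constant $c>0$ such that
\[
\frac{|da(\xi)|}{1+|a|^2}\leq c\,|\xi|_X\qquad\text{for all }\xi\in T_X|_{\mathcal N}.
\]
\end{proposition}

Over $\Gamma_i$, the function $a$ factors through the genus $2$ curve $y^2=a^6-c_i$. The difficulty is that a disc may travel many times around the cycle, as Lemma \ref{leminterp} shows. We will see that along a fine grid, a large disc stays away from $C_1$ or from $C_4$. This relies on two lemmas. The first one is a variant of the classical estimates of H.~Cartan for logarithmic potentials.

\begin{lemma}\label{lempot}
Let $\rho>0$ and $0<\varepsilon<1$, and let $K=[-\rho,\rho]^2\subset\C$. For $R$ large enough, the following holds. If $u\not\equiv+\infty$ is a positive superharmonic function on $\Delta(R)$, there exist $m>0$ and a set $E\subset[-\rho,\rho]$ of measure at most $\varepsilon$, such that
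\[
|u(z)-m|\leq\varepsilon m
\]
for every $z\in K$ with $\operatorname{Re}z\notin E$ or $\operatorname{Im}z\notin E$.
\end{lemma}

\begin{proof}
By Harnack's inequality, we can fix $\rho'>2\rho$ such that every non-negative harmonic function $h$ on $\Delta(\rho')$ satisfies $|h-h(0)|\leq\varepsilon h(0)$ on $K$. Let $R>\max(2\rho',1)$, and let $\nu$ be the restriction to $\Delta(\rho')$ of the Riesz measure of $u$. On $\Delta(\rho')$, the Riesz decomposition gives
\[
u(z)=h(z)+\int\log\frac{|R^2-z\bar w|}{R|z-w|}\,d\nu(w),
\]
with $h$ harmonic and non-negative. Put $m=h(0)+\|\nu\|\log R>0$.

For $z\in K$, the integrand differs from $\log R$ by at most $c_0+\log^+(1/|z-w|)$, where $c_0$ depends only on $\rho'$. Therefore
\[
|u(z)-m|\leq\varepsilon h(0)+\min\bigl(b_1(\operatorname{Re}z),b_2(\operatorname{Im}z)\bigr),
\]
where
\[
b_1(x)=\int\Bigl(c_0+\log^+\frac1{|x-\operatorname{Re}w|}\Bigr)d\nu(w),
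\]
and $b_2$ is defined in the same way with $\operatorname{Im}w$. The integral of each $b_j$ on $[-\rho,\rho]$ is at most $c_0'\|\nu\|$, with $c_0'=2\rho c_0+2$.

Let $E$ be the set where $\max(b_1,b_2)>\varepsilon\|\nu\|\log R$. Its measure is at most $2c_0'/(\varepsilon\log R)$, which is smaller than $\varepsilon$ for $R$ large.
\end{proof}

The second lemma detects the position on the cycle by means of superharmonic functions.

\begin{lemma}\label{lemweights}
After shrinking $\Omega$, there exist positive plurisuperharmonic functions $u_1,u_4$ on $\Omega$, equal to $+\infty$ exactly on $C$, and open neighbourhoods $O_i$ of $C_i$, such that
\[
u_1>\tfrac32u_4\ \text{ on }O_1\setminus C,\qquad
u_4>\tfrac32u_1\ \text{ on }O_4\setminus C.
\]
\end{lemma}

\begin{proof}
Let $Z_i=C+C_{i-1}+C_i+C_{i+1}$. Since $C_j^2=-4$, we have $Z_i\cdot C_j<0$ for all $j$. Thus $-Z_i$ is $\pi$-ample over a neighbourhood of $o$. For some $n\geq1$, the ideal $\OO(-nZ_i)$ is then generated near $C$ by finitely many holomorphic functions $h_{i,l}$. We put
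\[
u_i=-\frac1{2n}\log\sum_l|h_{i,l}|^2,
\]
which is positive near $C$. If $\tau_j$ is minus the logarithm of the norm of an equation of $C_j$, then
\[
u_i=\sum_j\tau_j+\tau_{i-1}+\tau_i+\tau_{i+1}+O(1).
\]
When a point of $\Omega\setminus C$ tends to $C_1$, the functions $\tau_3,\tau_4,\tau_5$ remain bounded, while $\tau_0+\tau_1+\tau_2\to+\infty$. Hence $u_1/u_4\to2$. The argument near $C_4$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbound}]
Since $|\cdot|_X$ is upper semicontinuous, it is enough to prove the inequality over $\mathcal N\setminus W$. If this fails for all $\mathcal N$ and $c$, there exist discs $f_n:\Delta\to X$ with
\[
f_n(0)\notin W,\qquad\psi(f_n(0))\to o',\qquad(a\circ f_n)^\#(0)\to\infty.
\]

\emph{Step 1. Rescaling.} As $Y$ is hyperbolic, the maps $\psi\circ f_n$ are equicontinuous. Since $\psi^{-1}(o')=W$, there exists $r>0$ with $f_n(\Delta(r))\subset\varpi^{-1}(\Omega)$ for $n$ large. On $\Delta(r)$, we can choose a determination of $a\circ f_n$, and apply Zalcman's lemma to it. After reparametrizing, we obtain maps
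\[
f_n:\Delta(R_n)\longrightarrow\varpi^{-1}(\Omega),\qquad R_n\to\infty,
\]
with the following properties. Their images are not contained in $W$, and $\psi\circ f_n\to o'$ locally uniformly. Moreover, the determinations $g_n$ of $a\circ f_n$ converge locally uniformly to a non-constant meromorphic function $g$ on $\C$.

For $|\beta|=1$ and $i\in\{1,4\}$, one of the six roots of $(\beta a)^6=c_i$ has a simple preimage under $g$. Thus $(\beta g)^6-c_i$ has a simple zero. Such a zero persists under small variations of $\beta$. By compactness of the unit circle, we can fix a square $K=[-\rho,\rho]^2$ whose interior contains a simple zero of $(\beta g)^6-c_i$, for all $\beta$ and $i$.

\emph{Step 2. Choice of a grid.} We apply Lemma \ref{lempot} to the two functions $u_i\circ\varpi\circ f_n$, with $\varepsilon=\varepsilon_n$ tending slowly to $0$. Let $E_n$ be the union of the two exceptional sets, and let
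\[
G_n=\{z\in K\ ;\ \operatorname{Re}z\notin E_n\ \text{or}\ \operatorname{Im}z\notin E_n\}.
\]
For $n$ large, this is a connected union of horizontal and vertical segments. On $\varpi(f_n(G_n))$, the functions $u_1,u_4$ are finite, and their ratio varies by a factor at most $(1+\varepsilon_n)^2/(1-\varepsilon_n)^2<9/4$. By Lemma \ref{lemweights}, this set cannot meet both $O_1$ and $O_4$. After extraction, it avoids $O_i$ for a fixed $i$. Since $\varpi(f_n(K))$ tends to $C$, the set $\varpi(f_n(G_n))$ is eventually contained in any given neighbourhood of $\Gamma_i$.

\emph{Step 3. A winding number.} Near $\Gamma_i$, the chosen flat frame of $L$ extends, and it defines a single-valued determination $a_i$ of $a$. We also extend continuously the chosen frame of $M_i$. In these frames, and where $a_i\neq\infty$, the function $y_i$ is continuous and satisfies
\[
y_i^2=A_ia_i^6-c_iA_i',
\]
with $A_i,A_i'$ continuous and equal to $1$ on $\Gamma_i$.

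As $G_n$ is connected, we have $a_i\circ f_n=\beta_ng_n$ on $G_n$, for a constant $\beta_n\in\alpha^\Z$. Since $|\alpha|=1$, we may assume that $\beta_n\to\beta$, with $|\beta|=1$. Let $\zeta_0$ be a simple zero of $\Phi=(\beta g)^6-c_i$ in the interior of $K$. Choose $\eta>0$ such that the closed square of center $\zeta_0$ and half-side $2\eta$ lies in $K$, and contains no pole and no other zero of $\Phi$.

The measure of $E_n$ tends to $0$. Hence, for $n$ large, $G_n$ contains the boundary $\gamma_n$ of a rectangle surrounding $\zeta_0$, whose sides are at distance between $\eta$ and $2\eta$ from $\zeta_0$. On $\gamma_n$, the function $|\Phi|$ is bounded below independently of $n$, and
\[
\sup_{\gamma_n}\bigl|(y_i\circ f_n)^2-\Phi\bigr|\longrightarrow0.
\]
Thus $(y_i\circ f_n)^2$ has winding number $1$ along $\gamma_n$ for $n$ large. This is impossible for the square of a continuous function.
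\end{proof}

\subsection{Points at pseudodistance zero}

\begin{proof}[Proof of Theorem \ref{thmdist}]
The admissible points are dense in $W$. By the description in the proof of Lemma \ref{lemchain}, an admissible point $x$ is joined by rational curves to a point $x_0\in W_0$, with the same value of $a$ modulo $\alpha^\Z$. That lemma then gives
\begin{equation}\label{eqzero}
d_X(x,x')=0\quad\text{for all }x'\in W_0\text{ with }a(x')=\alpha^na(x_0),\ n\ne0.
\end{equation}

(a) If $|\alpha|\ne1$, these points $x'$ accumulate at $Q$. By continuity of $d_X$, we obtain $d_X(x,Q)=0$ for $x$ admissible, and then for all $x\in W$.

(b) Assume that $|\alpha|=1$. We claim that for $x\in W$ and $x'\in X$,
\begin{equation}\label{eqclass}
d_X(x,x')=0\iff x'\in W\ \text{ and }\ |a(x')|=|a(x)|.
\end{equation}
Choose a continuous path $\gamma:[0,\infty]\to W_0$ with $a(\gamma(r))=r$. As $\alpha$ is not a root of unity, its powers are dense in the unit circle. Hence \eqref{eqzero} implies $d_X(x,\gamma(|a(x)|))=0$ for $x$ admissible, and then for all $x\in W$ by continuity. This proves one implication.

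Conversely, assume that $d_X(x,x')=0$. Since $Y$ is hyperbolic, $\psi(x')=o'$, so $x'\in W$. For the same reason, a path starting at $x$ whose Kobayashi--Royden length $\ell$ is small enough remains in $\mathcal N$. By Proposition \ref{propbound}, the function $\arctan|a|$ varies by at most $c\ell$ along this path. Letting $\ell\to0$, we get $|a(x')|=|a(x)|$.

All the assertions of (b) follow from \eqref{eqclass}, since $a(Q)=0$ and $0<|a(P)|<\infty$.
\end{proof}

\section{Hyperbolicity of a family of cones}

\subsection{Construction}
Let $t$ be the coordinate of $\A^1$, and put $I_0=\{0,1\}$, $I_1=\{2,3\}$, $I=I_0\cup I_1$. Let $\mathcal M$ be the blow-up of $\A^1\times X\times X$ along the smooth center
\[
Z=\bigl(I_0\times\{(P,Q)\}\bigr)\cup\bigl(I_1\times\operatorname{Diag}(X)\bigr),
\]
and let $D\subset\mathcal M$ be the strict transform of $I\times X\times X$. The preimage of $I$ in $\mathcal M$ is the sum of $D$ and of the exceptional divisor.

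Using a large multiple of an ample line bundle, we embed $\mathcal M$ in $\A^1\times\PP^m$, over $\A^1$, with a normal homogeneous coordinate ring. Let $\widehat{\mathcal M}\subset\A^1\times\A^{m+1}$ be the corresponding family of affine cones, with coordinates $(t,v_0,\dots,v_m)$. Let $\widehat D\subset\widehat{\mathcal M}$ be the closed cone over $D$. It contains the four vertices $I\times\{0\}$. We define
\[
U=\bigl\{(t,v)\in\widehat{\mathcal M}\setminus\widehat D\ ;\ v_j\ne1,2\ \text{ for all }j\bigr\}.
\]
This is a normal quasi-affine variety of dimension $8$ over $k$. It contains the punctured line $(\A^1\setminus I)\times\{0\}$.

\begin{lemma}\label{lemproject}
Let $f=(t,v)$ be a holomorphic map from a connected Riemann surface to $U$. Assume that $t(z_0)\in I_0$ and $t(z_1)\in I_1$. Then there exist holomorphic maps $\varphi,\varphi'$ from the same Riemann surface to $X$, such that
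\[
\varphi(z_0)=P,\qquad\varphi'(z_0)=Q,\qquad\varphi(z_1)=\varphi'(z_1).
\]
\end{lemma}

\begin{proof}
Since $f$ avoids $\widehat D$, we have $v(z_j)\ne0$ and $(t(z_j),[v(z_j)])\notin D$ for $j=0,1$. The map $(t,[v])$ extends across the isolated zeros of $v$, and it sends $z_0,z_1$ to the exceptional divisor of $\mathcal M$. We take for $(\varphi,\varphi')$ its projection to $X\times X$.
\end{proof}

\subsection{Dependence on the embedding}

\begin{proof}[Proof of Theorem \ref{thmhyp}]
Assume first that $|\alpha|\ne1$, and let $R>5$. Proposition \ref{propdiscs}, applied on $\Delta(R+1)$, gives a section $t\mapsto(t,\varphi(t),\varphi'(t))$ which meets $Z$ above each point of $I$. It lifts to a holomorphic section of $\mathcal M\to\A^1$, which meets the exceptional divisor above each point of $I$. A section has intersection multiplicity one with each fibre, so this lift avoids $D$.

Write the lift as $(t,[v(t)])$, with $v$ holomorphic and nowhere zero. For $\delta>0$ small, the map $t\mapsto(t,\delta v(t))$ sends $\Delta(R)$ into $U$. Letting $\delta\to0$, we obtain by continuity
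\[
d_U\bigl((4,0),(5,0)\bigr)\leq d_{\Delta(R)}(4,5).
\]
The right hand side tends to $0$ as $R\to\infty$, so $U$ is not hyperbolic.

Assume now that $|\alpha|=1$. We claim that $(t\circ f)^\#(0)$ is bounded when $f$ runs through the holomorphic maps $\Delta\to U$. Otherwise, Zalcman's lemma gives maps $f_n:\Delta(R_n)\to U$, with $R_n\to\infty$, such that $t\circ f_n$ converges to a non-constant entire function. By Picard's theorem, this function takes a value in $I_0$ and a value in $I_1$. By Hurwitz's theorem, there exist bounded sequences $z_{0,n},z_{1,n}$ with $t(f_n(z_{j,n}))\in I_j$. Lemma \ref{lemproject} then yields
\[
d_X(P,Q)\leq2\,d_{\Delta(R_n)}(z_{0,n},z_{1,n})\longrightarrow0,
\]
which contradicts Theorem \ref{thmdist}. This proves the claim.

Each $v_j$ omits the values $1,2,\infty$, so the numbers $(v_j\circ f)^\#(0)$ are also bounded, by Montel's theorem. Composing with automorphisms of $\Delta$, we see that all discs in $U$ are uniformly Lipschitz, from the Poincar\'e distance to the product spherical distance of $(\PP^1)^{m+2}$. Hence $d_U$ is bounded below by a positive multiple of the latter. Thus $U$ is hyperbolic, and is hyperbolically embedded in its Zariski closure in $(\PP^1)^{m+2}$.
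\end{proof}

\begin{proof}[Proof of Corollary \ref{corconj}]
Take $k=\overline\Q$, and choose $\alpha$ with $\alpha+\alpha^{-1}=1+\sqrt2$. If $\iota(\sqrt2)>0$, then $\iota(\alpha+\alpha^{-1})>2$, so $|\iota(\alpha)|\ne1$. In particular, $\alpha$ is not a root of unity. If $\iota(\sqrt2)<0$, then $\iota(\alpha+\alpha^{-1})\in(-2,2)$, so $|\iota(\alpha)|=1$. Any model of $U$ over a number field has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corfam}]
Take $\alpha$ transcendental, and let $k$ be an algebraic closure of $\overline\Q(\alpha)$. Then $U$ spreads out to a family over a smooth curve $T$ defined over $\overline\Q$, on which $\alpha$ is regular. Each $\tau\in T(\C)\setminus T(\overline\Q)$ defines an embedding $\overline\Q(T)\to\C$. If $\iota$ extends it to $k$, we have $\mathcal U_\tau=U_\iota$ and $\alpha(\tau)=\iota(\alpha)$, so Theorem \ref{thmhyp} applies. Both $\{|\alpha|=1\}$ and its complement are uncountable, which gives the last assertion.
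\end{proof}

\begin{remark}
The variety $U_\iota$ is Brody hyperbolic for every $\iota$, in agreement with the conjecture of \cite{Jav20}. Indeed, along a non-constant entire curve, $v$ is constant and $t$ is not. By Picard's theorem and Lemma \ref{lemproject}, the points $P$ and $Q$ would be joined by two entire curves, necessarily contained in $W$. On each component of $W$, the function $a$ factors through a curve of genus $2$, by \eqref{eqF}. It is therefore constant along entire curves, which contradicts $a(Q)=0\ne a(P)$.
\end{remark}

Our discs converge to a line of singular points of $U$, and they fill its punctures. The maximum principle forbids such a filling in an affine variety. This leads to the following question.

\begin{question}
Is Kobayashi hyperbolicity invariant under conjugation for smooth varieties, or for affine varieties?
\end{question}

\section{Completeness of the Kobayashi distance}

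We return to the surface $S$ and the line bundle $L$ of Section \ref{sectsurface}.

\subsection{Construction}
The bundle $L(-C)$ has degree $2$ on each $C_j$. On $C$, it has a section $\sigma_0$ vanishing exactly at the nodes, and a section $\sigma_1$ vanishing at no node. By Lemma \ref{lemext}, they extend to $\pi^{-1}(B)$, for some Zariski neighbourhood $B\subset\A^N$ of $o$.

Let $V'$ be the total space of $\OO(C)$ over $\pi^{-1}(B)$. On $V'$, the bundle $\OO(C)$ has two natural sections: the equation $x$ of $C$, and the tautological section $w$. We identify $C$ with $\{x=w=0\}$, and we put
\[
s=x\sigma_0+w\sigma_1\in H^0(V',L).
\]
The sections $x_l/x$ generate $\OO(-C)$, so the morphism
\[
\bigl(\pi,(wx_l/x)_l\bigr):V'\longrightarrow B\times\A^N
\]
is projective. Its fibre over $(o,0)$ is $C$. The other fibres are finite: their image determines the point $[g_1:\dots:g_N]$ of $S_0$, and $\pi$ is non-constant on each exceptional curve.

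Lemma \ref{lemglobal} gives a morphism $\psi:X'\to Y$, with $\psi^{-1}(o')=C$, which is finite over $Y^\circ\setminus\{o'\}$. We define the smooth threefold
\[
U'=\psi^{-1}(Y^\circ)\setminus\{s=0\}.
\]

\begin{lemma}
The variety $U'$ is affine.
\end{lemma}

\begin{proof}
Since $Y^\circ$ is affine, it suffices to show that $U'\to Y^\circ$ is an affine morphism. This is clear away from $o'$. Blow up the ideal $(x,w)$. The exceptional divisor $E=C\times\PP^1$ is the fibre over $o'$, and $s$ defines a section of $L(-E)$. The restriction of this bundle to $E$ is $L(-C)|_C\boxtimes\OO(1)$, which is ample. Hence the locus where this section does not vanish is affine over a neighbourhood of $o'$. Removing the Cartier divisor $E$ from this locus gives $U'$, and the result follows.
\end{proof}

Let $X'\to\overline X\to Y$ be the Stein factorization of $\psi$. It contracts $C$ to a point $p_0$, and it is an open immersion on $\psi^{-1}(Y^\circ)\setminus C$. For every embedding, $\overline X$ is finite over $Y$, so it is hyperbolic by Brody's theorem. Thus its open subset $U'$ is hyperbolic. Theorem \ref{thmcomplete} now follows from the next two propositions.

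\subsection{The unitary case}

\begin{proposition}
If $|\alpha|=1$, then $U'$ is complete hyperbolic.
\end{proposition}

\begin{proof}
A Cauchy sequence $(q_n)$ for $d_{U'}$ converges in $\overline X$ to a point $q$. Assume that $q\notin U'$. There exist a neighbourhood $O$ of $q$, and a positive pluriharmonic function $u$ on $O\cap U'$ which tends to $+\infty$ at $q$. Indeed, if $q\ne p_0$, we take $u=-\log|f|$, where $f$ is a local equation of $Y\setminus Y^\circ$ or of $\{s=0\}$. If $q=p_0$, we take $u=-\log|s|$ in flat frames, which is well defined because $|\alpha|=1$.

As $\overline X$ is hyperbolic, there exist $r>0$ and a smaller neighbourhood $O'$ of $q$, such that every disc $\Delta\to\overline X$ centered in $O'$ sends $\Delta(r)$ into $O$. Harnack's inequality then gives
\[
|d\log u(\xi)|\leq\frac2r\,|\xi|_{U'}\qquad\text{over }O'\cap U'.
\]
For $n,n'$ large, the points $q_n,q_{n'}$ are joined by paths of small Kobayashi--Royden length. These paths remain in $O'$, again because $\overline X$ is hyperbolic. Hence $\log u(q_n)$ is bounded, a contradiction.
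\end{proof}

\subsection{The non-unitary case}

\begin{proposition}
If $|\alpha|\ne1$, then $U'$ is not complete hyperbolic.
\end{proposition}

\begin{proof}
Fix a component $C_j$, and a flat frame of $L$ near it. By Section \ref{sectHJ}, a neighbourhood of $C_j$ in $S$ is a neighbourhood of the zero section of $\OO_{\PP^1}(-4)$. There, $\OO(C)$ is the pull-back of $\OO_{\PP^1}(-2)$, by the argument of Lemma \ref{lemext} and the vanishing of $H^1(\PP^1,\OO(4n))$ for $n\geq1$. We thus have coordinates $(z,v,w)$ on $V'$, defined for $z\in\C$ and $|v|(1+|z|)^4$ small, in which the two nodes of $C_j$ lie at $z=0$ and $z=1$.

In these coordinates, $x\sigma_0$ is bounded and $\sigma_1=O((1+|z|)^2)$. Cauchy's estimates in the variable $v$ give
\[
s=v\,b_0(z)+w\,b_1(z)+O\bigl((|v|^2+|vw|)(1+|z|)^8\bigr).
\]
Here $b_0,b_1$ are polynomials, $b_0$ vanishes only at $0$ and $1$, and $b_1$ vanishes at neither point. By B\'ezout's identity, there exist polynomials $e_0,e_1$ with
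\[
e_0b_0+e_1b_1=1,\qquad e_0(0)=e_0(1)=0.
\]
Consider the map $z\mapsto(z,\delta e_0(z),\delta e_1(z))$ on $\Delta(|\delta|^{-\varepsilon})$, for $\delta\in\C^*$ small. If $\varepsilon>0$ is small enough, its image tends to $C_j$ as $\delta\to0$, and $s=\delta(1+o(1))$ uniformly on it. It is therefore a disc in $U'$. At $z=0$ and $z=1$, it passes above the nodes of $C_j$, and $s=\delta$ at these two points.

Above a node, the value of $s$ determines the point, because $\sigma_1$ does not vanish there. We have thus shown that the two points above the nodes of $C_j$ where $s=\delta$ are at distance $O(|\delta|^\varepsilon)$ in $U'$.

We now cross the components of $C$ one after the other in this way, using a fixed flat frame near each $C_j$. After one turn, $\delta$ is multiplied by $\alpha$ or by $\alpha^{-1}$, according to the direction. We choose the direction in which $|\delta|$ decreases, and we start with $\delta$ small. The successive distances are then bounded by a convergent geometric series. We obtain a Cauchy sequence in $U'$ which converges to $p_0\notin U'$.
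\end{proof}

\begin{thebibliography}{BKLV16}

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[BKLV16]{BKLV16} F. Bogomolov, L. Kamenova, S. Lu and M. Verbitsky, \emph{On the Kobayashi pseudometric, complex automorphisms and hyperk\"ahler manifolds}, arXiv:1601.04333.

\bibitem[CDY22]{CDY22} B. Cadorel, Y. Deng and K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex quasi-projective varieties}, arXiv:2212.12225.

\bibitem[Dem97]{Dem97} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2 (1997), 285--360.

\bibitem[Gra60]{Gra60} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).

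\bibitem[Hay64]{Hay64} W. K. Hayman, \emph{Meromorphic functions}, Clarendon Press, 1964.

\bibitem[Hor]{Hor} C. Horst, \emph{Two examples concerning hyperbolic quotients}, cited after \cite{BKLV16}.

\bibitem[Jav20]{Jav20} A. Javanpeykar, \emph{The Lang--Vojta conjectures on projective pseudo-hyperbolic varieties}, arXiv:2002.11981.

\bibitem[JL20]{JL20} A. Javanpeykar and A. Levin, \emph{Urata's theorem in the logarithmic case and applications to integral points}, arXiv:2002.11709.

\bibitem[Kob76]{Kob76} S. Kobayashi, \emph{Intrinsic distances, measures and geometric function theory}, Bull. Amer. Math. Soc. 82 (1976), 357--416.

\bibitem[Kob98]{Kob98} S. Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem[Lan86]{Lan86} S. Lang, \emph{Hyperbolic and Diophantine analysis}, Bull. Amer. Math. Soc. 14 (1986), 159--205.

\bibitem[Roy71]{Roy71} H. L. Royden, \emph{Remarks on the Kobayashi metric}, Several complex variables II, Lecture Notes in Math. 185, Springer, 1971, 125--137.

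\bibitem[Ser64]{Ser64} J.-P. Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris 258 (1964), 4194--4196.

\bibitem[Ued91]{Ued91} T. Ueda, \emph{Neighborhood of a rational curve with a node}, Publ. Res. Inst. Math. Sci. 27 (1991), 681--693.

\bibitem[Zal98]{Zal98} L. Zalcman, \emph{Normal families: new perspectives}, Bull. Amer. Math. Soc. 35 (1998), 215--230.

\end{thebibliography}

\end{document}
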